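\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Or}{\mathrm O}
\newcommand{\bdet}[2]{\det\begin{pmatrix}#1\\ #2\end{pmatrix}}

\begin{document}

\title[The Christoffel-Geronimus-Uvarov formulae]
{Bi-orthogonal systems on the unit circle and a short proof of the
Christoffel-Geronimus-Uvarov formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Witte's determinantal formulae for the bi-orthogonal
polynomials and associated functions of a weight on the unit circle which has been
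multiplied by a general rational function. A polynomial and its associated function
are handled as one pair, and Cauchy transforms are computed only modulo Laurent
polynomials. Modifying the weight then amounts to dividing the two members of a pair
by the numerator and the denominator of the rational factor. A single argument gives
all four components of the system in every degree, and shows that the determinants
do not vanish identically. It extends to coincident zeros or poles and, after a
change of columns, to weights with vanishing reflection coefficients.
\end{abstract}

\maketitle

\section{Motivations}

Let $w$ be an integrable complex function on the unit circle $\T$, with Fourier
coefficients $w_k$. Heine's identity evaluates its Haar average over the eigenvalues
$z_1,\ldots,z_n$ of a unitary matrix as a Toeplitz determinant,
\begin{equation}
 I_n[w]:=\Big\langle\prod_{l=1}^n w(z_l)\Big\rangle_{U(n)}
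 =\det[w_{j-k}]_{j,k=0,\ldots,n-1},\qquad I_0[w]=1 .
\end{equation}
These determinants are governed by the bi-orthogonal system of $w$, which consists of
polynomials $\phi_n,\phi^*_n$ and associated functions $\xi_n,\xi^*_n$ (the
definitions are in Section 2). Inserting a ratio of characteristic polynomials into
the average replaces $w$ by $\tilde w=Aw/B$, where
\begin{equation}\label{AB}
 A(z)=\prod_{i=1}^{K}(z-\alpha_i)\prod_{i=1}^{K^*}(1-\alpha^*_iz^{-1}),\qquad
 B(z)=\prod_{i=1}^{L}(z-\beta_i)\prod_{i=1}^{L^*}(1-\beta^*_iz^{-1}).
\end{equation}
Integer shifts of the exponents of a regular semi-classical weight have the same form,
and give the Schlesinger transformations of an isomonodromic system \cite{FW,Wi}. In
both situations one wants the system $\Phi_n,\Phi^*_n,\Xi_n,\Xi^*_n$ of $\tilde w$ in
terms of the system of $w$.

On the real line the modified polynomials were found by Christoffel \cite{Ch} and
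Uvarov \cite{Uv}. Positive weights on the circle were treated by Godoy and
Marcell\'an \cite{GM} and by Ismail and Ruedemann \cite{IR}. The formulae for a
complex weight, a general rational factor and all four components are due to Witte
\cite[Eq.~(1.6)]{Wi}, and they are the subject of this paper.

To state them, fix $n\geq0$ and put $N=K+K^*+L+L^*$. From a sequence of functions
$y_m$ form the row of length $N+1$
\begin{multline}\label{row}
 \boldsymbol y(z)=\Big(
 [z^{L-c}y_{n-L^*-L+c}(z)]_{c=0}^{L-1},\;
 [y_{n-L^*+c}(z)]_{c=0}^{L^*-1},\\
 [z^{-c}y_{n+c}(z)]_{c=0}^{K^*},\;
 [z^{-K^*}y_{n+K^*+c}(z)]_{c=1}^{K}\Big).
\end{multline}
Negative indices occur when $n<L+L^*$, and their meaning is given in
\eqref{negative}. Let $M$ be the $N\times(N+1)$ matrix with the rows
\[
 \boldsymbol\phi(\alpha_i),\quad \boldsymbol\phi(\alpha^*_i),\quad
 \boldsymbol\xi(\beta_i),\quad \boldsymbol\xi(\beta^*_i),
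\]
and let $M^*$ be formed likewise from $\boldsymbol\phi^*$ and $\boldsymbol\xi^*$.
We use the following \emph{generic conditions}.
\begin{itemize}
\item[(G1)] The $K+K^*$ points $\alpha_i,\alpha^*_i$ are distinct and non-zero, and so
 are the $L+L^*$ points $\beta_i,\beta^*_i$. The function $w/B$ is integrable, which is
 automatic if $B$ has no zero on $\T$.
\item[(G2)] Both systems exist, that is $I_m[w]\,I_m[\tilde w]\neq0$ for all $m\geq0$.
\item[(G3)] The reflection coefficients of $w$ satisfy $r_m\bar r_m\neq0$ for all
 $m\geq0$.
\end{itemize}

\begin{theorem}[Witte's formulae]\label{main}
Under the generic conditions, for every $n\geq0$ there are non-zero constants $C,C^*$
such that, for $z\notin\T\cup\{0\}$,
\begin{align}
 A(z)\Phi_n(z)&=C\bdet{\boldsymbol\phi(z)}{M}, &
 B(z)\Xi_n(z)&=C\bdet{\boldsymbol\xi(z)}{M},\label{main:a}\\
 A(z)\Phi^*_n(z)&=C^*\bdet{\boldsymbol\phi^*(z)}{M^*}, &
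 B(z)\Xi^*_n(z)&=C^*\bdet{\boldsymbol\xi^*(z)}{M^*}.\label{main:b}
\end{align}
With $[z^n]$ denoting a Taylor coefficient at the origin, the leading coefficient
$\mathsf K_n$ of $\Phi_n$ satisfies
\begin{equation}\label{main:c}
 \mathsf K_n^2=\frac{2[z^n]\Phi_n}{[z^n]\Xi_n}=\frac{2\Phi^*_n(0)}{\Xi^*_n(\infty)} .
\end{equation}
\end{theorem}

In \cite{Wi} seven special cases are derived in turn, and the general case is then
stated without proof. The four components are treated separately there, by means of
orthogonal expansions, several partial fraction decompositions and, for small $n$, an
interpolation identity.

Related formulae have since been proved in other settings. On the line Krattenthaler
\cite{Kr} deduces Uvarov's formula from an identity for Hankel determinants. Kozhan
and Vaktn\"as \cite{KV} extend it to multiple orthogonality. They check the
orthogonality of the determinant by row operations, and use a modified determinant in
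small degrees. The closest work on the circle is that of Ariznabarreta, Ma\~nas and
Toledano \cite{AMT}. From Gauss-Borel factorisations they obtain connection formulae
for CMV Laurent polynomials and their second kind functions, and then determinants
when $K=K^*$ and $L=L^*$. Their formulae for the second kind functions contain a
divided-difference remainder, which orthogonality removes in large enough degree.
Ma\~nas \cite{Ma} treats matrix factors on algebraic supports by block elimination.
The last three works also allow point masses, which are not part of
Theorem \ref{main}.

Our simplification is to admit an arbitrary Laurent polynomial remainder in the
associated function and never to compute it. The modification of the weight then
becomes the map
\[
 (f,g)\longmapsto(f/A,\;g/B),
\]
and the image is identified by its orders at $0$ and $\infty$. No orthogonality
integral of a determinant has to be evaluated. There are no partial fractions,
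recurrence relations, matrix factorisations or intermediate weights, and the
associated functions and the small degrees need no argument of their own.

The ingredients are classical. Lemma \ref{orders} is the two-point Pad\'e
characterisation of the polynomials \cite{JNT,PS}. It is also an algebraic form of
uniqueness for one row of the Riemann-Hilbert problem of \cite{FIK,BDJ}, whose use for
this question was proposed in \cite{Wi}. The divided difference \eqref{divdiff}
underlies the linear spectral transformations of Zhedanov \cite{Zh} and appears in
\cite{AMT}. Linearly independent polynomials along a path of indices are used as
columns in \cite{KV}, and the device of negative indices is taken from
\cite[Remark 3.1]{Wi}. Everything we need is proved below.

Sections 2 and 3 contain the proof of Theorem \ref{main}. Section 4 relaxes (G1) and
removes (G3). We do not revisit the applications to semi-classical weights made in
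\cite{Wi}.

\section{General Structures of the Bi-orthogonal System}

For $u\in L^1(\T)$ write
$u_k=\int_\T\frac{d\zeta}{2\pi i\zeta}u(\zeta)\zeta^{-k}$. The Cauchy transform of $u$ is
\begin{equation}\label{Cauchy}
 \Ca[u](z):=\int_\T\frac{d\zeta}{\pi i}\frac{u(\zeta)}{\zeta-z}
 =\begin{cases}\phantom{-}2\sum_{k\geq0}u_kz^k,&|z|<1,\\[2pt]
               -2\sum_{k<0}u_kz^k,&|z|>1.\end{cases}
\end{equation}

Suppose that no $I_m[w]$ vanishes, and choose $\kappa_m$ with
$\kappa_m^2=I_m[w]/I_{m+1}[w]$. On polynomials of degree at most $m$ the linear map
$f\mapsto((wf)_0,\ldots,(wf)_m)$ has determinant $I_{m+1}[w]$, so it is a bijection.
Hence there are unique polynomials $\phi_m,\phi^*_m$ of degree at most $m$ with
\begin{equation}\label{orthog}
 (w\phi_m)_k=\frac{\delta_{k,m}}{\kappa_m},\qquad
 (w\phi^*_m)_k=\frac{\delta_{k,0}}{\kappa_m},\qquad 0\leq k\leq m .
\end{equation}
Cramer's rule gives $[z^m]\phi_m=\phi^*_m(0)=\kappa_m$. Thus $\phi_m(z)$ and
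$z^m\phi^*_m(1/z)$ are the bi-orthonormal polynomials of $w$. The reflection
coefficients are
\[
 r_m=\phi_m(0)/\kappa_m,\qquad \bar r_m=[z^m]\phi^*_m/\kappa_m,
\]
where the bar does not denote conjugation. The associated functions are
\begin{equation}\label{assoc}
 \xi_m=\Ca[w\phi_m],\qquad \xi^*_m=\frac{2}{\kappa_m}-\Ca[w\phi^*_m],\qquad m\geq0 .
\end{equation}
Since $\frac{\zeta+z}{\zeta-z}=\frac{2\zeta}{\zeta-z}-1$, these are the functions of
\cite{FW,Wi}, including the initial values at $m=0$. From
\eqref{Cauchy}--\eqref{assoc} we read off
\begin{equation}\label{leading}
 [z^m]\xi_m=\xi^*_m(\infty)=2/\kappa_m .
\end{equation}

Let $\Lambda=\C[z,z^{-1}]$. A non-zero element of $\Lambda$ has \emph{range} $[p,q]$
if its lowest and highest powers are $z^p$ and $z^q$. For $m<0$ we make any choice with
\begin{equation}\label{negative}
 \phi_m=\phi^*_m=0,\qquad \xi_m\in\Lambda\text{ of range }[m,-1],\qquad
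 \xi^*_m\in\Lambda\text{ of range }[m+1,0],
\end{equation}
for instance $\xi_m=z^m+z^{-1}$ and $\xi^*_m=z\xi_m$.

Write $\equiv$ for equality modulo $\Lambda$ of functions on
$\C\setminus(\T\cup\{0\})$, the same Laurent polynomial being used on both sides of
$\T$. We call $(f,g)$ a \emph{$w$-pair} if
\begin{equation}
 f\in\Lambda\qquad\text{and}\qquad g\equiv\Ca[wf].
\end{equation}
The $w$-pairs form a vector space. For $h\in\Lambda$ and $u\in L^1(\T)$ we have
\begin{equation}\label{divdiff}
 \Ca[hu](z)-h(z)\Ca[u](z)
 =\int_\T\frac{d\zeta}{\pi i}\frac{h(\zeta)-h(z)}{\zeta-z}u(\zeta)\equiv0,
\end{equation}
because the divided difference is a Laurent polynomial in $\zeta$ and $z$. In
particular, if $(f,g)$ is a $w$-pair then so is $(hf,hg)$.

To treat both halves of the system together we use a superscript $s\in\{0,1\}$,
\[
 (\phi^{(0)}_m,\xi^{(0)}_m)=(\phi_m,\xi_m),\qquad
 (\phi^{(1)}_m,\xi^{(1)}_m)=(\phi^*_m,-\xi^*_m),
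\]
and we do the same for the system of $\tilde w$.

\begin{lemma}\label{orders}
For every $m\in\Z$, $(f,g)=(\phi^{(s)}_m,\xi^{(s)}_m)$ is a $w$-pair satisfying
\begin{equation}\label{bounds}
 \begin{aligned}
 f&=\Or(1), & g&=\Or(z^{m+s}) &&\text{as } z\to0,\\
 f&=\Or(z^m), & g&=\Or(z^{s-1}) &&\text{as } z\to\infty .
 \end{aligned}
\end{equation}
If $m\geq0$, every $w$-pair satisfying \eqref{bounds} is a constant multiple of this one.
\end{lemma}

\begin{proof}
The first statement is read off from \eqref{Cauchy}--\eqref{assoc} for $m\geq0$, and
from \eqref{negative} for $m<0$.

Let $m\geq0$ and let a $w$-pair $(f,g)$ satisfy \eqref{bounds}. Then $f$ is a
polynomial of degree at most $m$. By \eqref{Cauchy}, the coefficients of $z^k$ in the
expansions of $g$ at $0$ and at $\infty$ differ by $2(wf)_k$, since a Laurent
polynomial contributes equally to both. Both coefficients vanish for $s\leq k<m+s$.
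Comparison with \eqref{orthog} gives $f=\lambda\phi^{(s)}_m$ for some $\lambda\in\C$.
Now $g-\lambda\xi^{(s)}_m$ lies in $\Lambda$, and any power $z^k$ occurring in it has
$m+s\leq k\leq s-1$. It is therefore zero.
\end{proof}

\begin{remark}\label{circle}
If $B$ has a zero $b$ on $\T$, then (G1) makes the integral $\Ca[wf](b)$ absolutely
convergent for all $f\in\Lambda$. This defines $g(b)$ for every $w$-pair, and in
particular defines $\xi_m(b)$ and $\xi^*_m(b)$. The equality in \eqref{divdiff} is an
identity between integrands. It therefore holds at $z=b$ when $u=wf$, and also when
$h=B$ if the term $B(b)\Ca[u](b)$ is read as zero. These are the only cases we use.
\end{remark}

\section{The Christoffel-Geronimus-Uvarov Transformations}

Throughout this section we assume (G1) and (G2). The two weights are linked by the
following lemma.

\begin{lemma}\label{division}
Let $(f,g)$ be a $w$-pair such that $f$ vanishes at the zeros of $A$ and $g$ vanishes
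at the zeros of $B$. Then $(f/A,g/B)$ is a $\tilde w$-pair.
\end{lemma}

\begin{proof}
We have $F:=f/A\in\Lambda$ and $wf=B\tilde wF$. By \eqref{divdiff},
\[
 g=B\,\Ca[\tilde wF]+p\qquad\text{for some }p\in\Lambda .
\]
At each zero $b$ of $B$ this gives $p(b)=g(b)=0$. Hence $p/B\in\Lambda$, and
$g/B\equiv\Ca[\tilde wF]$.
\end{proof}

We first obtain the determinantal formulae for any suitable set of columns.

\begin{proposition}\label{general}
Fix $n\geq0$ and $s\in\{0,1\}$. Let $(f_j,g_j)$, $j=0,\ldots,N$, be $w$-pairs which
are linearly independent over $\C$ and satisfy
\begin{equation}\label{window}
 \begin{aligned}
 f_j&=\Or(z^{-K^*}), & g_j&=\Or(z^{n-L^*+s}) &&\text{as } z\to0,\\
 f_j&=\Or(z^{n+K}), & g_j&=\Or(z^{L+s-1}) &&\text{as } z\to\infty .
 \end{aligned}
\end{equation}
Put $\boldsymbol f=(f_0,\ldots,f_N)$ and $\boldsymbol g=(g_0,\ldots,g_N)$. Let $S$ be
the $N\times(N+1)$ matrix with a row $\boldsymbol f(a)$ for each zero $a$ of $A$ and a
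row $\boldsymbol g(b)$ for each zero $b$ of $B$. Then there is a constant $C\neq0$ with
\begin{equation}\label{generaldet}
 A\,\Phi^{(s)}_n=C\bdet{\boldsymbol f}{S},\qquad
 B\,\Xi^{(s)}_n=C\bdet{\boldsymbol g}{S}.
\end{equation}
\end{proposition}

\begin{proof}
Take $x\in\ker S$ and put $(f,g)=\sum_jx_j(f_j,g_j)$. By Lemma \ref{division},
$(f/A,g/B)$ is a $\tilde w$-pair. The exact orders of $A$ and $B$ are $z^{-K^*}$ and
$z^{-L^*}$ at $0$, and $z^K$ and $z^L$ at $\infty$. So \eqref{window} shows that this
pair satisfies \eqref{bounds} with $m=n$. Lemma \ref{orders}, applied to $\tilde w$,
gives a number $\lambda(x)$ such that
\begin{equation}\label{lambda}
 \sum_{j=0}^Nx_j(f_j,g_j)=\lambda(x)\,\big(A\Phi^{(s)}_n,\;B\Xi^{(s)}_n\big).
\end{equation}
The linear map $\lambda:\ker S\to\C$ is injective, because the pairs are independent.
Hence $S$ has rank $N$. The cofactors of the top row in \eqref{generaldet} therefore
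form a non-zero vector $x\in\ker S$. For this $x$, equation \eqref{lambda} is
\eqref{generaldet} with $C=1/\lambda(x)$.
\end{proof}

It remains to check that the columns specified by \eqref{row} qualify.

\begin{proof}[Proof of Theorem \ref{main}]
Write the entries of \eqref{row} as $z^{e_j}y_{m_j}$, $j=0,\ldots,N$, and put
$d_j=e_j+m_j$. Then $(e_j,d_j)$ moves from $(L,n-L^*)$ to $(-K^*,n+K)$, and each step
either lowers $e_j$ by one or raises $d_j$ by one. Consider the $w$-pairs
\begin{equation}\label{columns}
 (f_j,g_j)=z^{e_j}\big(\phi^{(s)}_{m_j},\xi^{(s)}_{m_j}\big).
\end{equation}
By Lemma \ref{orders},
\begin{equation}\label{colorders}
 (f_j,g_j)=\big(\Or(z^{e_j}),\Or(z^{d_j+s})\big)\text{ at }0,\qquad
 (f_j,g_j)=\big(\Or(z^{d_j}),\Or(z^{e_j+s-1})\big)\text{ at }\infty .
\end{equation}
Since $-K^*\leq e_j\leq L$ and $n-L^*\leq d_j\leq n+K$, the bounds \eqref{window} hold.

Laurent polynomials with strictly nested ranges are linearly independent, as each
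contains a power absent from all those of smaller range. If $m_j\geq0$ then $f_j$ has
range $[e_j,d_j]$ by (G3), and these ranges increase strictly with $j$. If $m_j<0$
then $f_j=0$ and $g_j$ has range $[d_j+s,e_j+s-1]$, and these ranges decrease strictly.
So in a relation $\sum_jx_j(f_j,g_j)=0$ the first components force $x_j=0$ whenever
$m_j\geq0$, and the second components then force the other $x_j$ to vanish.

Proposition \ref{general} now gives \eqref{main:a} for $s=0$. For $s=1$ it gives
\eqref{main:b}, once the signs of the last $L+L^*$ rows are absorbed into $C^*$.
Finally \eqref{main:c} is \eqref{leading} for the weight $\tilde w$.
\end{proof}

\begin{corollary}
Let $D,E,D^*,E^*$ be the four determinants in \eqref{main:a} and \eqref{main:b},
divided by $A,B,A,B$ respectively. The leading coefficient, the two constants and the
reflection coefficients $\mathsf R_n,\bar{\mathsf R}_n$ of $\tilde w$ are given by
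\begin{gather*}
 \mathsf K_n^2=\frac{2[z^n]D}{[z^n]E}=\frac{2D^*(0)}{E^*(\infty)},\qquad
 C=\frac{\mathsf K_n}{[z^n]D},\qquad C^*=\frac{\mathsf K_n}{D^*(0)},\\
 \mathsf R_n=\frac{D(0)}{[z^n]D},\qquad
 \bar{\mathsf R}_n=\frac{[z^n]D^*}{D^*(0)},
\end{gather*}
and none of the denominators vanishes.
\end{corollary}

\begin{proof}
Substitute $(\Phi_n,\Xi_n)=C(D,E)$ and $(\Phi^*_n,\Xi^*_n)=C^*(D^*,E^*)$ into
$[z^n]\Phi_n=\Phi^*_n(0)=\mathsf K_n$, into \eqref{leading} for $\tilde w$, and into
the definition of the reflection coefficients.
\end{proof}

\begin{remark}
The determinants of the seven cases in \cite[Section 3]{Wi} are obtained by setting
some of $K,K^*,L,L^*$ to zero and multiplying the row at each zero $b$ of $B$ by
$b^{-n}$. When $n<L+L^*$, the $g_j$ with $m_j<0$ are $L+L^*-n$ independent elements of
the span of $z^{n-L^*+s},\ldots,z^{L+s-1}$, so they form a basis of it. Column
operations replace them by these monomials, which is the form used in
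\cite[Proposition 3.3]{Wi}.
\end{remark}

\section{The Non-generic Cases}

If two of the points $\alpha_i,\alpha^*_i$ coincide, or two of the points
$\beta_i,\beta^*_i$, then $M$ has two equal rows. A point at the origin can make a row
zero or undefined. One change of the rows deals with both problems.

\begin{proposition}\label{confluent}
Assume (G2). Let the points in \eqref{AB} be arbitrary, except that $w/B$ is integrable
and the zeros of $B$ on $\T$ are simple. Then Proposition \ref{general} holds when $S$
has the rows
\[
 \frac{d^k}{dz^k}\Big(z^{K^*}\boldsymbol f(z)\Big)\Big|_{z=a},\qquad
 \frac{d^k}{dz^k}\Big(z^{L^*-n-s}\boldsymbol g(z)\Big)\Big|_{z=b}.
\]
Here $a$ and $b$ run over the zeros of the polynomials $z^{K^*}A$ and $z^{L^*}B$
respectively, and $0\leq k<\mu$ at a zero of multiplicity $\mu$. Under (G3),
Theorem \ref{main} holds with the corresponding change in $M$ and $M^*$.
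\end{proposition}

\begin{proof}
There are $N$ rows, and by \eqref{window} the functions being differentiated are
holomorphic at the origin. Let $x\in\ker S$ and $(f,g)=\sum_jx_j(f_j,g_j)$. Then
\[
 \frac fA=\frac{z^{K^*}f}{z^{K^*}A}\ \text{ is a polynomial},\qquad
 \frac gB=z^{n+s}\,\frac{z^{L^*-n-s}g}{z^{L^*}B}=\Or(z^{n+s})\ \text{ as }z\to0 .
\]
The orders at infinity are as before, so \eqref{bounds} holds with $m=n$. In the proof
of Lemma \ref{division}, $p$ now vanishes at each zero $b\neq0$ of $B$ to at least its
multiplicity, so that $p/B\in\Lambda$ again. This gives \eqref{lambda}, and the rest of
the argument is unchanged.
\end{proof}

Condition (G3) fails for the Haar weight $w=1$, and it cannot simply be omitted from
Theorem \ref{main}. For this weight $(\phi_{n+1},\xi_{n+1})=z(\phi_n,\xi_n)$, so the
determinants in \eqref{main:a} have two equal columns as soon as $K^*\geq1$. The remedy
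is to mix starred and unstarred columns, as Ismail and Ruedemann \cite{IR} do for
positive weights.

\begin{proposition}
For each $j\geq1$ with $m_j\geq1$, replace the pair \eqref{columns} by
\[
 (f_j,g_j)=\begin{cases}
 z^{e_j}(\phi_{m_j},\xi_{m_j}),& d_j=d_{j-1}+1,\\
 z^{e_j}(\phi^*_{m_j},-\xi^*_{m_j}),& e_j=e_{j-1}-1.\end{cases}
\]
With these columns \eqref{generaldet} holds for $s=0,1$ without (G3), in the setting of
either Proposition \ref{general} or Proposition \ref{confluent}.
\end{proposition}

\begin{proof}
In the first case \eqref{colorders} holds with $0$ in place of $s$, and
$d_j\geq n-L^*+1$. In the second it holds with $1$ in place of $s$, and $e_j\leq L-1$.
Either way \eqref{window} follows for both values of $s$. Each new $f_j$ contains a
power absent from all earlier ones, namely $z^{d_j}$ in the first case and $z^{e_j}$ in
the second, with coefficient $\kappa_{m_j}\neq0$. Linear independence follows as in the
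proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT} G.~Ariznabarreta, M.~Ma\~nas and A.~Toledano,
\emph{CMV biorthogonal Laurent polynomials. II: Christoffel formulas for
Geronimus-Uvarov perturbations}, arXiv:1611.03547.

\bibitem{BDJ} J.~Baik, P.~Deift and K.~Johansson,
\emph{On the distribution of the length of the longest increasing subsequence of random
permutations}, J. Amer. Math. Soc. \textbf{12} (1999), 1119--1178.

\bibitem{Ch} E.~B.~Christoffel,
\emph{\"Uber die Gau{\ss}ische Quadratur und eine Verallgemeinerung derselben},
J. Reine Angew. Math. \textbf{55} (1858), 61--82.

\bibitem{FIK} A.~S.~Fokas, A.~R.~Its and A.~V.~Kitaev,
\emph{The isomonodromy approach to matrix models in 2D quantum gravity},
Comm. Math. Phys. \textbf{147} (1992), 395--430.

\bibitem{FW} P.~J.~Forrester and N.~S.~Witte,
\emph{Bi-orthogonal polynomials on the unit circle, regular semi-classical weights and
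integrable systems}, Constr. Approx. \textbf{24} (2006), 201--237; arXiv:math/0412394.

\bibitem{GM} E.~Godoy and F.~Marcell\'an,
\emph{Orthogonal polynomials and rational modifications of measures},
Canad. J. Math. \textbf{45} (1993), 930--943.

\bibitem{IR} M.~E.~H.~Ismail and R.~W.~Ruedemann,
\emph{Relation between polynomials orthogonal on the unit circle with respect to
different weights}, J. Approx. Theory \textbf{71} (1992), 39--60.

\bibitem{JNT} W.~B.~Jones, O.~Nj{\aa}stad and W.~J.~Thron,
\emph{Moment theory, orthogonal polynomials, quadrature, and continued fractions
associated with the unit circle}, Bull. London Math. Soc. \textbf{21} (1989), 113--152.

\bibitem{KV} R.~Kozhan and M.~Vaktn\"as,
\emph{Determinantal formulas for rational perturbations of multiple orthogonality
measures}, arXiv:2407.13961.

\bibitem{Kr} C.~Krattenthaler,
\emph{A determinant identity for moments of orthogonal polynomials that implies Uvarov's
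formula for the orthogonal polynomials of rationally related densities},
arXiv:2103.03969.

\bibitem{Ma} M.~Ma\~nas,
\emph{Bilateral Christoffel-Geronimus-Uvarov formulas for mixed-type orthogonality on
algebraic supports}, arXiv:2611.00457.

\bibitem{PS} F.~Peherstorfer and R.~Steinbauer,
\emph{Characterization of orthogonal polynomials with respect to a functional},
J. Comput. Appl. Math. \textbf{65} (1995), 339--355.

\bibitem{Uv} V.~B.~Uvarov,
\emph{The connection between systems of polynomials that are orthogonal with respect to
different distribution functions}, USSR Comput. Math. Math. Phys. \textbf{9} (1969),
no.~6, 25--36.

\bibitem{Wi} N.~S.~Witte,
\emph{Bi-orthogonal systems on the unit circle, regular semi-classical weights and
integrable systems - II}, arXiv:0811.4027.

\bibitem{Zh} A.~Zhedanov,
\emph{Rational spectral transformations and orthogonal polynomials},
J. Comput. Appl. Math. \textbf{85} (1997), 67--86.

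\end{thebibliography}

\end{document}
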